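\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\always}{\mathsf{G}\,}
\newcommand{\eventually}{\mathsf{F}\,}
\newcommand{\nextt}{\mathsf{X}\,}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\weakuntil}{\mathbin{\mathsf{W}}}
\newcommand{\token}{\mathsf{tok}}
\newcommand{\send}{\mathsf{send}}
\newcommand{\LTLX}{LTL\textbackslash X}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Steps}{\mathrm{Steps}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mD}{\mathcal{D}}

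\begin{document}

\title{The Decidability Boundary of Parameterized Synthesis\\ in Token Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parameterized synthesis asks for one finite-state process whose copies
satisfy a specification in token rings of every size. Jacobs and Bloem showed
that the problem is decidable for \LTLX{} formulas about one process, and
undecidable for formulas that relate two. We determine where decidability
ends between these cases. We allow an arbitrary requirement on single
processes, and classify the problem by the temporal shape of the requirements
that relate several. For every finite set of negation-free shapes, the
problem is 2EXPTIME-complete, 2EXPSPACE-complete, or $\Sigma^0_1$-complete,
and an effective criterion tells which. In particular, synthesis is decidable
for invariants and for positive Boolean combinations of eventual invariants,
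over any number of processes. It is undecidable for a single eventuality, or
a single disjunction of two invariants, over two neighbors.
\end{abstract}

\section{Introduction}

In parameterized synthesis, a temporal specification is to be implemented by
a component that can be replicated any number of times. The standard example
is an arbiter with requests $r_i$ and grants $g_i$:
\[
\forall i.\ \always(r_i\to\eventually g_i)
\quad\wedge\quad
\forall i\neq j.\ \always\neg(g_i\wedge g_j).
\]
The first conjunct is \emph{local}: it speaks about one process at a time.
The second relates two processes, but has the simple shape $\always p$, with
a propositional formula in place of $p$.

Jacobs and Bloem~\cite{JB14} studied this problem for token rings and indexed
\LTLX. They proved that realizability is decidable for specifications
$\forall i.\,\varphi(i)$, and undecidable for $\forall i.\,\varphi(i,i+1)$,
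for $\forall i\neq j.\,\varphi(i,j)$, and for
$\forall i\neq j.\,\varphi(i,i+1,j)$. This puts even the arbiter into an
undecidable class. For such specifications they give a semi-decision
procedure, which does not terminate on unrealizable inputs, and they ask how
unrealizability might be detected.

We replace the distinction between one and two indices by an exact
classification. The local part of the specification remains arbitrary. The
other conjuncts may relate any number of processes, but are obtained by
substituting propositional formulas into fixed negation-free
\emph{templates}. Every \LTLX{} formula is equivalent to an instance of such
a template. Our main result, Theorem~\ref{thm:main}, gives the complexity of
realizability for every finite set of templates. Some of its cases are:
\begin{center}
\begin{tabular}{ll}
\hline
Template & Realizability\\
\hline
$p$ & 2EXPTIME-complete\\
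$\always p$,\quad $\eventually\always p$,\quad
$\always p\wedge(\eventually\always q\vee\eventually\always r)$
 & 2EXPSPACE-complete\\
$\eventually p$,\quad $\always\eventually p$,\quad $p\weakuntil q$,\quad
$\always p\vee\always q$ & $\Sigma^0_1$-complete\\
\hline
\end{tabular}
\end{center}
We call the templates on the decidable side \emph{tame}. The theorem
strengthens both halves of the result of Jacobs and Bloem. Their
undecidability theorem holds with a single instance of \emph{any} template
that is not tame. Their decidable class extends to all specifications built
from tame templates, including the arbiter.

For the decision procedure, we use the token to align the processes in
rounds. We then show that all coordination between them can be described by a
bounded number of sequences that do not depend on the inputs. For
undecidability, we show that a template that is not tame contains one of four
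patterns, and encode a tiling problem in each.

\subsubsection*{Related Work.}
The largest decidable class that we know of for this problem is due to Bloem,
Jacobs and Khalimov~\cite[Observation~1]{BJK14}. It consists of local
guarantees under local assumptions on all processes. Mutual exclusion is
reduced to the local case by allowing grants only while the token is held,
which is sound but incomplete. Our reduction to small rings is the cutoff
argument of Emerson and Namjoshi~\cite{EN03}; see also~\cite{AJKR14}.

For synchronous systems with a fixed number of processes, decidability has
been characterized in terms of the architecture~\cite{PR90,FS05} and of the
message adversary~\cite{BBF26}. Restricted specifications were studied by
Schewe~\cite{Sch14} and by Chatterjee et al.~\cite{CHOP13}. The latter work is
closest to ours. It proves undecidability for LTL with only $\mathsf X$ and
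$\mathsf F$, and decidability for invariants with unnested $\mathsf X$ in star
architectures with disjoint inputs, and so anticipates the contrast between
$\eventually p$ and $\always p$. Its decidable fragments do not admit
arbitrary local requirements. Beutner et al.~\cite{BCF22} combine an arbitrary
LTL formula with a restricted relational one, for satisfiability of HyperLTL.

Our proofs use several known ideas. Comparing the answers of two isolated
players to overlapping questions goes back to~\cite{PR79,PR90}. Redirecting a
strategy to nodes of least signature comes from positional
determinacy~\cite{EJ91}, and has been used for distributed synthesis
in~\cite{BMR16,BBF26}. Realizability with existentially quantified,
input-independent sequences is known to be decidable~\cite{FHHT20}.

\section{Preliminaries}

We use standard facts on LTL, $\omega$-automata and infinite
games~\cite{GTW02}. In particular, an LTL formula has a B\"uchi automaton of
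exponential size, and a B\"uchi automaton with $m$ states has a deterministic
parity automaton with $2^{O(m\log m)}$ states and $O(m)$
priorities~\cite{Pit07}.

\subsection{Token Rings}

We use interleaving token rings with the processes of~\cite{BJK14}. As
in~\cite{JB14}, the environment may change all inputs in every step, and
formulas are evaluated on the whole run.\footnote{The SMT encoding
in~\cite{JB14} differs from the later formalization in details. For example,
it forces a scheduled process to accept a token that is on offer. We also
admit steps in which only the environment acts.}

\subsubsection*{Implementations.}
Let $I$ and $O$ be finite sets of input and output variables, with
$\token,\send\in O$. An \emph{implementation} $\mT$ has finitely many states,
labeled with subsets of $O$ such that $\send$ implies $\token$. It has two
initial states, one with $\token$ and one without. A \emph{move} reads an
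input $e\subseteq I$ and is of one of three kinds:
\begin{itemize}[nosep]
\item an \emph{internal} move is enabled in states without $\send$, and
preserves $\token$;
\item a \emph{send} is enabled in states with $\send$, and makes $\token$
false;
\item a \emph{receive} is enabled in states without $\token$, and makes
$\token$ true.
\end{itemize}
A state, an input and an enabled kind determine the next state. The
\emph{record} of a move consists of the output before it, the input read, the
kind, and the output after it.

\subsubsection*{Behaviors.}
A \emph{behavior} is the sequence of records along an infinite path from an
initial state. It is \emph{fair} if it contains infinitely many sends. The
implementation \emph{ensures fair token passing} if none of its behaviors
holds the token from some point on forever. In that case both initial states
have fair behaviors.

\subsubsection*{Runs.}
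The ring of size $n\geq2$ consists of copies $1,\dots,n$ of $\mT$, with
indices taken modulo $n$. Process $1$ starts with the token, the others start
without it, and the initial inputs are arbitrary. In a step, either no
process moves, or one process makes an internal move, or some process $p$
sends and $p+1$ receives. The last kind of step is a \emph{pass}. Moving
processes read their current inputs, and then the environment chooses new
inputs for all processes. A \emph{run} is an execution with infinitely many
passes. Under fair token passing, these are exactly the executions in which
every process moves infinitely often. A \emph{valuation} gives the current
inputs and outputs of all processes.

\subsection{Synthesis Problems}

\subsubsection*{Templates.}
A \emph{template} $\tau$ is built from placeholders $p_1,\dots,p_m$ and the
Boolean constants with $\wedge,\vee,\mathsf U,\mathsf W$, and hence also with
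$\mathsf F$ and $\mathsf G$. Its models form a language
$K\subseteq\Gamma^\omega$ over $\Gamma=2^{\{p_1,\dots,p_m\}}$. We write $\top$
and $\bot$ for the full and the empty letter, and $w\leq w'$ for letterwise
inclusion. The language $K$ is $\omega$-regular. It is \emph{monotone}: if
$w\in K$ and $w\le w'$, then $w'\in K$. It is also \emph{stutter-invariant}:
replacing each letter by a positive, finite number of copies does not affect
membership.

\subsubsection*{Specifications.}
A \emph{clause} with template $\tau$ is a sentence
\[
\forall i_1,\dots,i_k \text{ distinct}.\ \tau(\beta_1,\dots,\beta_m),
\]
where the $\beta_l$ are propositional formulas over inputs and outputs indexed
by terms $i_j$ or $i_j+1$. For a finite set $\Theta$ of templates, a
\emph{$\Theta$-specification} is the conjunction of a \emph{local formula}
$\forall i.\,\psi(i)$, with $\psi$ in \LTLX, and zero or more clauses with
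templates in $\Theta$.

\subsubsection*{Parameterized Realizability.}
A specification is \emph{realizable} if some implementation ensures fair token
passing and satisfies it on all runs of all rings. The problem $\Real(\Theta)$
asks, given $I$, $O$ and a $\Theta$-specification, whether it is realizable.

\section{Classification of Parameterized Synthesis}

In this section, we define tame templates and state the main theorem.

\subsection{Definition}

For $w=w_0w_1\ldots\in\Gamma^\omega$, let
\[
\st(w)=\{(w_r,w_r),\,(w_r,w_{r+1})\mid r\geq0\},\qquad
\st^\infty(w)=\bigcap_{r\geq0}\st(w_rw_{r+1}\dots).
\]
For a letter $a$, let $K_a=K\cap a\Gamma^\omega$ and
$E_a=\bigcup_{w\in K_a}\st(w)$. A template is \emph{tame} if, for all
$a\in\Gamma$, $w\in a\Gamma^\omega$ and $w'\in K_a$,
\[
\st(w)\subseteq E_a \ \text{ and }\ \st^\infty(w)\subseteq\st^\infty(w')
\quad\Longrightarrow\quad w\in K.
\]
Thus, given the first letter, a tame template can forbid individual steps, and
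it can forbid certain sets of steps from all recurring. A template is
\emph{trivial} if every $K_a$ is $\emptyset$ or $a\Gamma^\omega$. Trivial
templates are tame. Both properties are decidable, since they amount to
finitely many emptiness and inclusion tests on $\omega$-regular languages.

\begin{exa}
The templates $\always p$, $p\vee\always q$ and all positive Boolean
combinations of formulas $\eventually\always p_l$ are tame. The templates
$\eventually p$ and $\always\eventually p$ are not: take $w=\bot^\omega$ and
$w'=(\bot\top)^\omega$. For $\always p\vee\always q$, tameness fails with
$w=\top\{p\}\top\{q\}\top^\omega$ and $w'=\top^\omega$. For $p\weakuntil q$,
it fails with $w=\{p\}\bot^\omega$ and $w'=\{p\}\{q\}\{p\}\bot^\omega$.
\end{exa}

\begin{exa}
Tame clauses cannot in general be replaced by rules that tie outputs to the
token. Consider two modes $a$ and $b$, and the specification
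\[
\forall i.\ \big(\always\eventually(a_i\wedge\neg\token_i)\wedge
\always\eventually(b_i\wedge\neg\token_i)\big)
\quad\wedge\quad \forall i\neq j.\ \always\neg(a_i\wedge b_j).
\]
Neither mode can be restricted to the token holder. The specification is
nevertheless realizable. A process counts its sends modulo $4$, and outputs
$a$ at count $0$ and $b$ at count $2$. This works because the numbers of sends
of two processes never differ by more than one.
\end{exa}

\subsection{Main Result}

\begin{thm}\label{thm:main}
Let $\Theta$ be a finite set of templates.
\begin{enumerate}[label=\alph*)]
\item If all templates in $\Theta$ are trivial, then $\Real(\Theta)$ is
2EXPTIME-complete.
\item If all are tame and one is not trivial, then $\Real(\Theta)$ is
2EXPSPACE-complete. Every realizable specification has an implementation of at
most triply exponential size.
\item If some $\tau\in\Theta$ is not tame, then $\Real(\Theta)$ is
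$\Sigma^0_1$-complete. Hardness holds for each of the forms
\begin{equation}\label{eq:forms}
\forall i.\,\psi(i)\ \wedge\ \forall i.\,\tau(\overline\beta(i,i+1))
\qquad\text{and}\qquad
\forall i.\,\psi(i)\ \wedge\ \forall i\neq j.\,\tau(\overline\beta(i,j)),
\end{equation}
even if the formulas $\overline\beta$ mention only outputs.
\end{enumerate}
\end{thm}

The upper bounds are proved in Section~\ref{sec:upper}, hardness in case c) in
Section~\ref{sec:undec}, and hardness in cases a) and b) in
Section~\ref{sec:hard}.

\section{Decidability for Tame Templates}\label{sec:upper}

We prove a more general statement, in which the local requirement is an
$\omega$-regular set $\Good$ of behaviors. A second set $\Rel$ of
\emph{relevant} behaviors restricts the runs on which the clauses must hold.
It can express local assumptions like those of~\cite{BJK14}.

\begin{prop}\label{prop:upper}
Suppose we are given clauses over a fixed finite set of tame templates, and
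deterministic parity automata for $\Good$ and $\Rel$, where all behaviors in
$\Rel$ are fair. It is decidable whether there is an implementation such that
\begin{enumerate}[label=\roman*),nosep]
\item all its behaviors are in $\Good$, and
\item in every ring, the clauses hold on all runs whose behaviors are all in
$\Rel$.
\end{enumerate}
Suppose the automata have at most doubly exponentially many states and
exponentially many priorities, measured in $|I\cup O|$ plus the length of the
clauses. Then doubly exponential space suffices, and if an implementation
exists, there is one of triply exponential size.
\end{prop}

\subsection{Reduction to Small Rings}

Let $k\geq1$ bound the number of quantifiers in a clause, and let $N=4k+1$. We
include the cutoff argument in the form that we need. It holds for all
templates.

\begin{lem}[cf.~\cite{EN03,AJKR14}]\label{lem:cutoff}
If a clause fails on a run of a ring of size $n>N$, then it fails on a run of
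the ring of size $n-1$ whose behaviors are among those of the first run.
\end{lem}

\begin{proof}
The violated instance mentions at most $2k$ processes. As $n\geq4k+2$, there
are unmentioned processes $p$ and $p+1$ with $1\leq p<n$. Delete $p+1$.
Postpone each send of $p$ to the step in which $p+1$ next sent the token, and
postpone the internal moves that $p$ made in between until just after that
step. Insert steps that change only the input of $p$, so that $p$ reads the
same inputs as before. The result is a run of the smaller ring. Mentioned
neighbors remain neighbors, and the projection to the mentioned processes
changes only by stuttering.
\end{proof}

\subsection{Reduction of Rings to Games}

\subsubsection*{Rounds and Summaries.}
Cut a fair behavior after every send and every receive. Number the resulting
\emph{pieces} from $1$ if the behavior starts with the token, and from $0$
otherwise. Let $P_m$ be the set of records in piece $m$, with $P_0=\emptyset$
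in the first case. The \emph{summary} of the behavior is the infinite word
whose letter number $r\geq0$ is
\[
(o_0,\ P_{2r},\ P_{2r+1},\ P_{2r+2}),
\]
where $o_0$ is the initial output. Let $\Lambda$ be the finite alphabet of
such letters.

A step in a ring of size $n$ belongs to \emph{round} $r$ if the number of
earlier passes is $rn+p-1$ for some $1\leq p\leq n$. At that time $p$ holds the
token, and the next move of process $j$ lies in piece $2r+2$, $2r+1$ or $2r$,
according to whether $j<p$, $j=p$ or $j>p$.

Accordingly, for $\overline\lambda\in\Lambda^n$, let $\Steps(\overline\lambda)$
consist of the pairs $(\mu,\mu')$ of valuations obtained as follows. Choose
$p$. For each $j$, choose a record from the third, second or first set in
$\lambda_j$, according to whether $j<p$, $j=p$ or $j>p$. Choose the moving
processes: none, or one whose record is internal, or $p$ and $p+1$ if their
records are a send and a receive. In $\mu$, every process shows the first
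output of its record, and the moving processes show the recorded input. In
$\mu'$, the moving processes show the second output of their records, and the
others keep their output. All remaining inputs are arbitrary.

\begin{lem}\label{lem:schedule}
Let $\pi_1,\dots,\pi_n$ be fair behaviors of $\mT$, of which exactly $\pi_1$
starts with the token. Let $\overline\lambda(r)$ be the tuple of letters number
$r$ of their summaries.
\begin{enumerate}[label=\roman*)]
\item If a run with these behaviors takes a step $(\mu,\mu')$ in round $r$,
then $(\mu,\mu')$ and $(\mu,\mu)$ are in $\Steps(\overline\lambda(r))$.
\item Choose initial inputs, a set of rounds no two of which are consecutive,
and an element of $\Steps(\overline\lambda(r))$ for each chosen round $r$. Then
some run with these behaviors and initial inputs takes every chosen step in its
round.
\end{enumerate}
\end{lem}

\begin{proof}
For i), take for each process the record of its next move.

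For ii), note that a step in which no process moves can set the inputs as
needed for the following step. Use this default schedule: advance the holder
until its next move is a send, advance its successor until its next move is a
receive, and pass the token. Consider a step chosen for round $r$, with holder
$p$. Either $r=0$, or every process took part in a pass during round $r-1$,
which followed the default schedule. So when $rn+p-1$ passes have just been
made, every process is at the beginning of its current piece. Advance the
processes one by one to their chosen records. This takes only internal moves.
Then take the chosen step and resume the default schedule.
\end{proof}

\subsubsection*{Compatible Summaries.}
A \emph{case} $c$ consists of a ring size $n\leq N$, an instance of a clause in
that ring, and a valuation $\nu$ in which exactly process $1$ has the token.
Evaluating the propositional formulas of the instance gives a map $\beta$ from
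valuations to $\Gamma$. Let $a(c)=\beta(\nu)$. A tuple
$\overline\lambda\in\Lambda^N$ \emph{fits} $c$ if the initial outputs in
$\lambda_1,\dots,\lambda_n$ are the outputs in $\nu$. For
$Z\subseteq\Lambda^N$, define
\[
\st_c(Z)=\{(\beta(\mu),\beta(\mu'))\mid \overline\lambda\in Z\text{ fits }c,\
(\mu,\mu')\in\Steps(\lambda_1,\dots,\lambda_n)\}.
\]
With $K$ and $E$ referring to the template of $c$, let
\begin{align*}
\mS&=\{\overline\lambda\mid \text{for all }c:\
 \st_c(\{\overline\lambda\})\subseteq E_{a(c)}\},\\
\mD&=\{Z\mid \text{for all }c:\ \st_c(Z)=\emptyset\text{ or }
 \st_c(Z)\subseteq\st^\infty(w')\text{ for some }w'\in K_{a(c)}\}.
\end{align*}
The family $\mD$ contains $\emptyset$ and is closed under subsets. Call
$L\subseteq\Lambda^\omega$ \emph{compatible} if, for all $w_1,\dots,w_N\in L$,
every tuple $(w_1(r),\dots,w_N(r))$ is in $\mS$, and the set of tuples that
occur for infinitely many $r$ is in $\mD$.

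\begin{lem}\label{lem:compatible}
An implementation satisfies condition ii) of Proposition~\ref{prop:upper} if
and only if the set of summaries of its relevant behaviors is compatible.
\end{lem}

\begin{proof}
Suppose the set is compatible. By Lemma~\ref{lem:cutoff}, it suffices to
consider a run with relevant behaviors in a ring of size $n\leq N$. Together
with an instance of a clause, the run determines a case $c$ and a word
$w\in a(c)\Gamma^\omega$. Extend its $n$ summaries to $N$ by repetition, and
let $Z$ be the set of recurring tuples. Lemma~\ref{lem:schedule}~i) gives
$\st(w)\subseteq E_{a(c)}$ and, since rounds are finite,
$\emptyset\neq\st^\infty(w)\subseteq\st_c(Z)$. As $Z\in\mD$, tameness gives
$w\in K$.

Conversely, assume ii), and take $N$ relevant behaviors and a case $c$. Either
none of the tuples of summary letters fits $c$, and there is nothing to show,
or all do. In the latter situation, Lemma~\ref{lem:schedule}~ii) shows that
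each pair in $\st_c(\{\overline\lambda\})$, for an occurring tuple
$\overline\lambda$, appears in the word of some run. That word is in
$K_{a(c)}$, so the pair is in $E_{a(c)}$. The same lemma gives a single run
that takes every pair in $\st_c(Z)$ infinitely often, where $Z$ is the set of
recurring tuples. Its word is the required $w'$.
\end{proof}

\subsubsection*{The Game.}
Behaviors are produced by the following game. The environment chooses whether
the process starts with the token, and the system chooses the initial output.
From then on, the environment chooses an input and an enabled kind of move, and
the system chooses the next output, subject to the rules for $\token$ and
$\send$. Finite-state strategies of the system correspond to implementations.

We let the positions store the initial output and the sets of records of the
last three pieces, so that the edge completing piece $2r+2$ can \emph{emit}
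letter $r$ of the summary. They also store the states of both parity automata,
and a latest appearance record of the pairs of their priorities. Label an edge
with the set of pairs up to the hit position in this record, and number these
sets $0,\dots,d$ in an order of nondecreasing size. These numbers are the
\emph{priorities} of the game, with $0$ on edges that do not advance the
automata. The largest priority seen infinitely often is the \emph{value} of a
play. It identifies the set of recurring pairs, and hence determines whether
the play is in $\Good$ and whether it is in $\Rel$. We therefore speak of good
and relevant values.

Let $V$ be the set of positions. Relevant plays emit infinitely many letters.
For a strategy $\sigma$, let $L(\sigma)$ be the set of words emitted by its
relevant plays. Call $\sigma$ \emph{correct} if all its plays are good and
$L(\sigma)$ is compatible. By Lemma~\ref{lem:compatible}, we have to decide
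whether a correct finite-state strategy exists.

\subsection{Solving the Game}

Compatibility is a condition on $N$ plays at once. We now replace it by a
condition on single plays.

\subsubsection*{Plans.}
Let $J=V\times\{0,\dots,d\}$. A \emph{plan} consists of infinite sequences
$U_*$ and $U_j$, for $j\in J$, of subsets of $\Lambda$, such that
\begin{enumerate}[label=(P\arabic*)]
\item $U_*(r)^N\subseteq\mS$ for all $r$, and
\item $\bigcup_r U_{j_1}(r)\times\dots\times U_{j_N}(r)\in\mD$ for all
$j_1,\dots,j_N\in J$.
\end{enumerate}
A strategy $\sigma$ \emph{obeys} the plan if all its plays are good and every
$w\in L(\sigma)$ has two properties: $w(r)\in U_*(r)$ for all $r$, and there is
a $j\in J$ such that $w(r)\in U_j(r)$ for almost all $r$. Since $\mD$ is closed
under subsets, a strategy that obeys a plan is correct.

The main step is the following converse. Note that the number of sequences in a
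plan does not depend on the memory of the strategy.

\begin{lem}\label{lem:plan}
If there is a correct finite-state strategy, then some strategy obeys some
plan.
\end{lem}

\begin{proof}
Let $\sigma$ be correct and finite-state. Its plays are the infinite paths from
a node $x_0$ in a finite graph, whose nodes are the reachable pairs of a memory
state and a position. Every infinite path in this graph has a good value. Call
a node \emph{alive} if a path with a relevant value starts in it.

\smallskip\noindent\textbf{Blocks and signatures.}
For a priority $p$, write $x\to_p y$ if there is a path from $x$ to $y$ with
priorities at most $p$ whose last edge is its only emitting edge. Relations on
a finite set form a finite semigroup. Hence there is an $M\geq1$ such that all
the relations $R_p=(\to_p)^M$ satisfy $R_p\circ R_p=R_p$. A \emph{block} is a
path that has exactly $M$ emitting edges and ends with one. It is a
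\emph{$p$-block} if its priorities are at most $p$. Thus $xR_py$ means that a
$p$-block leads from $x$ to $y$.

Two nodes are in the same \emph{$p$-class} if they are equal or related by
$R_p$ in both directions. By transitivity, if some $p$-block leads from a
$p$-class $C$ to itself, then $xR_py$ for all $x,y\in C$. Number the
$p$-classes injectively so that $xR_py$ implies $\rank_p(y)\leq\rank_p(x)$,
where $\rank_p(x)$ is the number of the class of $x$. The \emph{signature} of
$x$ is $(\rank_d(x),\dots,\rank_0(x))$, and signatures are ordered
lexicographically.

Let $X$ be the set of alive nodes $x$ with $x_0R_dx$. For each position $v$
that occurs in $X$, let $x_v\in X$ be a node with position $v$ and least
signature. Let $C_{v,p}$ be its $p$-class.

\smallskip\noindent\textbf{The plan.}
Put $U_*(r)=\{w(r)\mid w\in L(\sigma)\}$. Then (P1) holds by compatibility.
Call $(v,p)$ \emph{active} if $x_v$ is defined, $p$ is relevant, and some
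$p$-block from $C_{v,p}$ to itself contains priority $p$. For an active pair,
let $U_{(v,p)}(r)$ be the set of letters emitted as number $r\bmod M$, counting
from $0$, by $p$-blocks from $C_{v,p}$ to itself. For other pairs, let it be
empty.

To check (P2), we may assume that all $j_l=(v_l,p_l)$ are active. Let $Z$ be
the union in (P2). We build $N$ plays of $\sigma$ side by side, treating the
tuples of $Z$ in cyclic order. For a tuple in
$U_{j_1}(r)\times\dots\times U_{j_N}(r)$, append four blocks to play $l$: a
connecting block, a block that witnesses component $l$ of the tuple, another
connecting block, and a block containing priority $p_l$. The very first
connecting block starts in $x_0$, and exists because $x_0R_dx_{v_l}$ and $R_d$
is transitive. All other blocks can be taken to be $p_l$-blocks from
$C_{v_l,p_l}$ to itself. Play $l$ has value $p_l$ and is therefore relevant.
Every tuple of $Z$ recurs, so $Z\in\mD$.

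\smallskip\noindent\textbf{The strategy.}
Let $\sigma'$ simulate $\sigma$, with one change. Divide the play into
consecutive blocks. Whenever a block ends in an alive node with position $v$,
continue the simulation from $x_v$. By transitivity of $R_d$, such a node is in
$X$. So the replacement is defined, and it does not increase the signature.

Consider a play of $\sigma'$. If it completes only finitely many blocks, or one
of its blocks ends in a node that is not alive, then it has a suffix that is a
path in the graph of $\sigma$. In both cases it is good and not relevant.

Otherwise, let $p$ be its value. Almost all its blocks are $p$-blocks, and thus
$p'$-blocks for all $p'\geq p$. From some point on, the tuple
$(\rank_d,\dots,\rank_p)$ therefore increases neither along blocks nor at
replacements, and so it becomes constant. Hence almost all blocks lead from one
$p$-class to itself. This class is some $C_{v,p}$, since these blocks start in
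nodes $x_v$. One of them contains priority $p$. Closing it to a cycle by a
$p$-block gives a path of $\sigma$ with value $p$, so $p$ is good.

Suppose that $p$ is also relevant. Then $(v,p)$ is active, and letter $r$ of the
play is in $U_{(v,p)}(r)$ for almost all $r$. Moreover, block number $m\geq0$
starts in a node that $\sigma$ reaches after exactly $m$ blocks, because
$R_d^m=R_d$ for $m\geq1$. It ends in an alive node. It is therefore block
number $m$ of a relevant play of $\sigma$, and its letters lie in the
corresponding sets $U_*(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We decide whether some strategy obeys some plan, and show that it can then be
chosen finite-state. By Lemma~\ref{lem:plan}, this suffices.

Guess a set $Z_{\overline\jmath}\in\mD$ for each $\overline\jmath\in J^N$. Let
$\Sigma$ consist of the families $(A_*,(A_j)_{j\in J})$ of subsets of $\Lambda$
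with $A_*^N\subseteq\mS$ and
$A_{j_1}\times\dots\times A_{j_N}\subseteq Z_{\overline\jmath}$ for all
$\overline\jmath$. Every word in $\Sigma^\omega$ is a plan, and every plan
arises in this way for some guess.

For a fixed plan, extend the game by the number $r$ of emitted letters and by a
pointer in $J\cup\{\mathsf{fail}\}$, initially in $J$. Suppose that $\lambda$ is
emitted. If $\lambda\notin U_*(r)$ or the pointer is $\mathsf{fail}$, raise an
\emph{alarm} and set the pointer to $\mathsf{fail}$. Otherwise, if the pointer
is $j$ and $\lambda\notin U_j(r)$, raise an alarm and advance the pointer in a
fixed cyclic order of $J$. A strategy obeys the plan if and only if every play
has a good value and, if this value is relevant, only finitely many alarms.
This is a Rabin condition. A player who wins a finitely branching game with a
Rabin condition wins it positionally~\cite{Zie98}. It is thus enough to consider
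strategies given by maps $f_0,f_1,\dots$, where $f_r$ chooses an edge from the
position and the pointer when $r$ letters have been emitted.

A nondeterministic B\"uchi automaton can read the plan together with
$f_0f_1\dots$ and accept if some play violates the condition. It guesses the
play and its value, and follows the play up to the next emission in each
transition. It also accepts if the play can enter a cycle without emissions
whose largest priority is not good. Its number of states is polynomial in
$|J|$. We are looking for a word that it rejects.

Non-universality of B\"uchi automata is decidable in polynomial space, by
searching a complement automaton of exponential size~\cite{SVW87}. Letters can
be guessed and checked during the search. The whole procedure thus needs
nondeterministic space polynomial in $(|J|\cdot|\Lambda|)^N$ and the number of
cases. If a rejected word exists, there is an ultimately periodic one with
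prefix and period of length $2^{\mathrm{poly}(|J|)}$. It gives an obeying
strategy with that much memory.

Under the assumptions of the proposition, $N$ is linear, the number of cases is
exponential, and $|\Lambda|$, $|V|$ and $d$ are doubly exponential. The bounds
follow, using Savitch's theorem.
\end{proof}

\subsection{Upper Bounds}

We now derive the upper bounds of Theorem~\ref{thm:main}. An \emph{expansion}
of a behavior replaces each record with first output $o$ and input $e$ by
finitely many letters $o\cup e'$, with arbitrary inputs $e'$, followed by
$o\cup e$. The projection of a run to a process is an expansion of its
behavior. Conversely, under fair token passing, every expansion of a fair
behavior is such a projection up to stuttering: apply
Lemma~\ref{lem:schedule} with $n=2$, and supply the inputs of the expansion in
steps where no process moves.

Let $\Rel$ be the set of fair behaviors. Let $\Good$ exclude the behaviors that
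hold the token forever, and the fair behaviors with an expansion that violates
$\psi$. The complement of $\Good$ has a B\"uchi automaton of exponential size,
which guesses the expansion. After determinization,
Proposition~\ref{prop:upper} gives the upper bounds in b).

In case a), the clauses only constrain the two initial outputs. For each
permitted pair, we solve the parity game for $\Good$, which has doubly
exponential size and exponentially many priorities. This takes doubly
exponential time.

In case c), we enumerate all implementations. For each, we check that its
behaviors are in $\Good$ and model check the clauses in rings of size at most
$N$. By Lemma~\ref{lem:cutoff}, this shows membership in $\Sigma^0_1$.

\section{Undecidability for All Other Templates}\label{sec:undec}

Fix a template $\tau$ with language $K$. We first show that token rings can
simulate a synchronous game whose winning condition is $K$. We then analyze how
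tameness can fail, and encode a tiling problem in each case.

\subsection{Reduction of Pair Games to Rings}

\subsubsection*{Pair Games.}
A \emph{pair game} has inputs $I'$, outputs $O'$, an LTL formula $\rho$ over
$I'\cup O'$ called the \emph{rules}, a word $u\in\Gamma^+$, and a \emph{referee}
$h:2^{I'\cup O'}\times2^{I'\cup O'}\to\Gamma^+$. The rules may use $\mathsf X$.
A strategy chooses the output of each step from the inputs of strictly earlier
steps. It is \emph{legal} if all its plays satisfy $\rho$. The \emph{outcome} of
two plays $x,y$ is
\[
u\,h(x_0,y_0)\,h(x_1,y_1)\dots
\]
A pair $(\sigma_1,\sigma_2)$ of legal strategies \emph{wins} if the outcome is
in $K$ for all plays $x$ of $\sigma_1$ and $y$ of $\sigma_2$.

The referee may use anything that a finite automaton computes from the history
of one player, since the rules can oblige the players to output the state of
that automaton.

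\begin{lem}\label{lem:embed}
From a pair game one can compute $\psi$ and formulas $\overline\beta$ over
outputs such that both specifications in~\eqref{eq:forms} have the following
properties.
\begin{enumerate}[label=\roman*),nosep]
\item If $(\sigma,\sigma)$ wins for a finite-state $\sigma$, then the
specification is realizable.
\item If the specification is realizable, then some pair of strategies wins.
\end{enumerate}
Moreover, $\forall i.\,\psi(i)$ alone is realizable if and only if a legal
finite-state strategy exists. The construction takes polynomial time if $u$ and
all values of $h$ are single letters and $h$ is given by propositional
formulas.
\end{lem}

\begin{proof}
By repeating last letters, we give $u$ and all values of $h$ the same length
$m$. A process is in \emph{stage} $r$ when it has sent the token exactly $r$
times. One step of the game will take $m$ stages.

\smallskip\noindent\textbf{The local formula.}
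The inputs are $I'$. The formula $\psi$ makes three requirements.

First, outputs other than $\token$ and $\send$ change only in sends. For each
literal $\ell$ over these outputs, we require
\[
\always\big(\ell\wedge\neg\token\to \ell\until(\ell\wedge\token)\big)\ \wedge\
\always\big(\ell\wedge\token\to \ell\until\neg\token\big).
\]
Let $o_r$ be the value of these outputs in stage $r$.

Second, $o_{r+1}$ contains a copy of the input read in the send that ends stage
$r$. For each input literal $\ell$ with copy $\ell'$, we require
\[
\always\Big(\token\wedge\big((\token\wedge\ell)\until\neg\token\big)\to
\token\until(\neg\token\wedge\ell')\Big).
\]
Let $x_t$ consist of the $O'$-part of $o_{tm}$ and the input copied in
$o_{tm+1}$.

Third, $x_0x_1\dots$ satisfies $\rho$, and $o_r$ displays $r\bmod 3m$ as well as
$x_{t-1}$ and $x_{t-2}$ for $t=\lfloor r/m\rfloor$. Here $x_{-1}$ and $x_{-2}$
are a special symbol. This is an LTL property of $o_0o_1\dots$. In particular,
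$\rho$ is translated by replacing $\mathsf X$ with $\mathsf X^m$, relativizing
$\mathsf U$ to the stages divisible by $m$, and reading inputs from their copies
one stage later. We obtain an \LTLX{} formula by replacing each
$\nextt\varphi$ with
\[
\neg\token\until\big(\token\wedge(\token\until(\neg\token\wedge\varphi))\big),
\]
which evaluates $\varphi$ at the start of the next stage. This use of the token
as a clock is taken from~\cite{JB14}.

\smallskip\noindent\textbf{The clause.}
The processes send in cyclic order, so the stages of any two differ by at most
one. Let $r$ be the smaller stage, let $t=\lfloor r/m\rfloor$, and let $x,y$ be
the plays of the two processes. Their counters determine which process is
behind, if any, and also $r\bmod m$. Hence their outputs determine $x_{t-1}$ and
$y_{t-1}$. Let $\overline\beta$ evaluate to letter $r\bmod m$ of
$h(x_{t-1},y_{t-1})$, or of $u$ if $t=0$. This is letter $r$ of the outcome of
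$x$ and $y$. Along a run, $r$ takes all values $0,1,2,\dots$ in order. So
$\tau(\overline\beta)$ holds if and only if this outcome is in $K$.

\smallskip\noindent\textbf{Correctness.}
Given a legal finite-state $\sigma$, let a process raise $\send$ whenever it has
the token, ignore internal moves, and simulate $\sigma$ while maintaining the
displayed values. This satisfies $\psi$, and it satisfies the clause if
$(\sigma,\sigma)$ wins.

Conversely, let $\mT$ realize $\forall i.\,\psi(i)$. For an input sequence
$e_0e_1\dots$ and an initial state, consider the behavior that makes no internal
moves without the token, reads $e_t$ in the send that ends stage $tm$, and reads
$\emptyset$ in all other moves. It is fair, and $o_{tm}$ depends only on
$e_0,\dots,e_{t-1}$. The two initial states thus define legal finite-state
strategies $\sigma_1$ and $\sigma_2$. By Lemma~\ref{lem:schedule}, any two of
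their plays occur together in a run of the ring of size $2$. If $\mT$ satisfies
the clause, then $(\sigma_1,\sigma_2)$ wins.
\end{proof}

\subsection{Four Patterns}

A finite word is \emph{from $c$ to $b$} if its first letter is $c$ and its last
letter is $b$. In the following lemma, all finite words are nonempty, and $\xi$
and $\zeta$ denote bits.

\begin{lem}\label{lem:patterns}
If $\tau$ is not tame, then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item There are $u_0,u_1$, both from $c$ to $b$, and $v_0,v_1,z$, such that
$u_\xi v_\zeta z^\omega\in K$ if and only if $(\xi,\zeta)\neq(0,0)$.
\item There are $u_0,u_1$, both starting with $c$, and $z_0,z_1$, such that
$u_\xi z_{\zeta_1}z_{\zeta_2}\ldots\in K$ if and only if $\xi=1$ or almost all
$\zeta_r$ are $1$.
\item There are $u,z_0,z_1$ such that $uz_0^\omega\notin K$, but
$uz_{\zeta_1}z_{\zeta_2}\ldots\in K$ whenever infinitely many $\zeta_r$ are $1$.
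\item There are $u_0,u_1$, both from $c$ to $b$, and $u,v_0,v_1$, such that
$u\,u_{\xi_1}v_{\zeta_1}u_{\xi_2}v_{\zeta_2}\ldots\in K$ whenever no
$(\xi_r,\zeta_r)$ is $(0,0)$, but no word of $K$ that starts with $u$ has
infinitely many disjoint factors in $u_0b^*v_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ map $\Gamma^+$ onto the finite transition semigroup of a B\"uchi
automaton for $K$, recording visits to accepting states. Replacing the factors
of an infinite product by words with the same images does not affect membership
in $K$. By Ramsey's theorem, every infinite word has a factorization
$x_0x_1x_2\dots$ in which $x_1,x_2,\dots$ have the same idempotent image. By
merging factors, we can make $x_0$ and $x_1$ as long as we like, and make $x_1$
contain any finite set of factors that occur infinitely often. Call a finite
word \emph{viable} if it is a prefix of a word in $K$. We distinguish whether
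the following property holds:
\begin{equation}\label{eq:fusion}
\text{if $x$ and $x'$ are both from $a$ to $b$, $x$ is viable and $x't\in K$,
then $xt\in K$.}
\end{equation}

\smallskip\noindent\textbf{Case 1: property~\eqref{eq:fusion} fails.}
Take a counterexample. By regularity, we may assume $t=yz^\omega$. Put $u_0=x$
and $u_1=a\top b$. By monotonicity and stutter-invariance,
\[
u_0t\notin K,\qquad u_0\top^\omega\in K,\qquad
u_1v\in K\ \text{ for all } v\geq t.
\]
Suppose there are words $v_0t'\geq t$ and $v_1t'\geq t$ with $|v_0|=|v_1|$,
$u_0v_0t'\notin K$ and $u_0v_1t'\in K$. For fixed $v_0,v_1$, the possible tails
$t'$ form an $\omega$-regular set, so one of them is ultimately periodic. Moving
its preperiod into $v_0$ and $v_1$ gives (A).

Otherwise, among the words $v\geq t$, membership of $u_0v$ in $K$ is unaffected
by changing finitely many letters. Choose $m$ such that $z_0=z^m$ and
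$z_1=\top^{m|z|}$ have idempotent images, and consider the words
$u_0yz_{\zeta_1}z_{\zeta_2}\dots$. Such a word is in $K$ if almost all bits are
$1$, and is not in $K$ if almost all are $0$. If both bits occur infinitely
often, we may set $\zeta_1=0$. By idempotence, the word is then in $K$ if and
only if $u_0y(z_0z_1)^\omega$ is. If the latter word is in $K$, we have (C) with
$u=u_0y$. If not, we have (B) with the prefixes $u_0y$ and $u_1y$.

\smallskip\noindent\textbf{Case 2: property~\eqref{eq:fusion} holds.}
Let $a,w,w'$ witness that $\tau$ is not tame. Every prefix of $w$ is viable.
Indeed, $a$ is viable because $w'\in K_a$. Let a viable prefix $x$ end in $b$ and
be followed by $c$. Since $(b,c)\in E_a$, some word of $K_a$ has, after
stuttering if necessary, a prefix $x'c$ with $x'$ from $a$ to $b$. So $xc$ is
viable by~\eqref{eq:fusion}.

Take a Ramsey factorization $w=y_0y_1\dots$ in which $y=y_1$ has length at least
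two and all its two-letter factors are in $\st^\infty(w)$. Then
\begin{equation}\label{eq:badloop}
\text{no word of $K_a$ ends in $y^\omega$.}
\end{equation}
Otherwise, \eqref{eq:fusion} applied to the prefix of $w$ of length $|y_0|+1$
would give $y_0y^\omega\in K$, and hence $w\in K$.

For elements of the semigroup, write $s\preceq s'$ if $s$ is obtained from $s'$
by multiplying on the left and on the right, where either factor may be absent.
Let $\mathcal I$ be the set of idempotents $\eta(x)$ such that some word of $K_a$
ends in $x^\omega$. After doubling every letter of $w'$, a Ramsey factorization
gives a word $x_1$ with $\eta(x_1)\in\mathcal I$ that contains all pairs of
$\st^\infty(w')$ as factors. Choose a $\preceq$-minimal $e\in\mathcal I$ with
$e\preceq\eta(x_1)$. Fix a word $g$ of length at least two with $\eta(g)=e$, and
a nonempty word $u$ with $ug^\omega\in K_a$. Let
\[
F=\{x\in\Gamma^+\mid e\preceq\eta(x)\}.
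\]
The set $F$ contains all factors of $x_1$, and hence all two-letter factors of
$y$. Since $e=e^3$, for every $x\in F$ there are nonempty words $\alpha,\gamma$
with $\eta(\alpha x\gamma)=e$ such that $\alpha$ starts with $g$.

Suppose first that $y\in F$, with $\eta(\alpha y\gamma)=e$. Then
$u\alpha(y\gamma\alpha)^\omega\in K$. Put $z_0=y$ and $z_1=y\gamma\alpha y$. As
$\eta(y)$ is idempotent, we have $u\alpha z_1^\omega\in K$ and
$\eta(z_0z_1)=\eta(z_1)$. Together with~\eqref{eq:badloop}, this gives (C) with
the prefix $u\alpha$.

Now suppose that $y\notin F$. A shortest factor of $y$ outside $F$ has the form
$xbx'$, where $b$ is a letter and $xb,bx'\in F$. Choose words with
\[
\eta(\alpha\,xb\,\gamma)=\eta(\alpha'\,bx'\,\gamma')=e,
\]
where $\alpha$ and $\alpha'$ start with $g$, and $\gamma$ and $\gamma'$ are
nonempty. Let $c$ be the first letter of $g$, and put
\[
u_0=\alpha xb,\qquad u_1=c\top b,\qquad v_0=x'\gamma',\qquad v_1=\top.
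\]
After repeating occurrences of $\top$, each of $u_0v_1$, $u_1v_0$ and $u_1v_1$
dominates a word with image $e$. This proves the first half of (D). For the
second half, suppose a word of $K_a$ has infinitely many disjoint factors in
$u_0b^*v_0$. By stutter-invariance, we may assume that they equal $u_0v_0$. A
Ramsey factorization gives $f\in\mathcal I$ with $f\preceq\eta(u_0v_0)$. Since
$u_0$ starts with $g$, we have $f\preceq e$, and minimality gives $e\preceq f$.
Then $e\preceq\eta(u_0v_0)\preceq\eta(xbx')$, which contradicts $xbx'\notin F$.
\end{proof}

\subsection{Encoding Tilings}

\subsubsection*{Tilings.}
A \emph{tiling system} has a finite set of tiles, relations $\Hor$ and
$\mathit{Ver}$, and sets of \emph{bottom}, \emph{top}, \emph{left} and
\emph{right} tiles. We assume that $\Hor$ never relates a top tile and a tile
that is not top. A \emph{column} is a sequence of tiles that starts with a bottom
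tile, respects $\mathit{Ver}$, and ends with its only top tile. A
\emph{solution} is a nonempty sequence of columns of equal length, in which
consecutive columns are related by $\Hor$ at every height, the first column
consists of left tiles, and the last of right tiles. By the standard encoding of
machine configurations as columns~\cite{vEB97}, existence of a solution is
$\Sigma^0_1$-complete. Existence of a solution with columns of length $2^{2^n}$,
for $n$ given in unary, is 2EXPSPACE-complete. We write $\Hor^0$ for equality and
$\Hor^1$ for $\Hor$.

\subsubsection*{Queries.}
The players have an input $\mathsf{stop}$, and output their current phase, a flag
$\mathsf{last}$ and a tile. A \emph{query} has two phases.
\begin{enumerate}
\item The \emph{selection} lasts up to and including the first step in which
$\mathsf{stop}$ or $\mathsf{last}$ holds.
\item In the \emph{recitation}, the player outputs one tile per step, starting
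with a bottom tile and respecting $\mathit{Ver}$. It lasts up to and including
the first step in which $\mathsf{stop}$ holds or the tile is a top tile.
\end{enumerate}
The player must ensure that both phases end. If the selection took one step, all
recited tiles must be left tiles. If $\mathsf{last}$ held in its final step, they
must be right tiles. These rules are expressible in LTL.

Suppose both players begin a query in the same step, and their selections have
lengths $s_1$ and $s_2$. Let $\delta=(s_2-s_1)\bmod2$. The \emph{junction} is the
step in which the later selection ends, and the \emph{finish} is the step in
which the later recitation ends. The finish is strictly after the junction.
Define two bits:
\begin{itemize}
\item $\xi=0$ if and only if $s_2-s_1\in\{0,1\}$;
\item $\zeta=0$ if and only if the second player's query ends exactly $\delta$
steps after the first player's, and the pair of their last tiles is not in
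$\Hor^\delta$.
\end{itemize}
The referee can recognize both steps, and can compute $\xi$ at the junction and
$\zeta$ at the finish. For this it suffices to know, for each player, the phase,
the parity of the selection length, the last two tiles, and whether a phase ended
in the current or the previous step. The referee cannot remember $\xi$ after the
junction. That will be done by the template.

Note that $(\xi,\zeta)=(0,0)$ means that $s_2=s_1+\delta$, that the recitations
have the same length, and that their last tiles violate $\Hor^\delta$.

\begin{lem}\label{lem:query}
If the tiling system has a solution, there is a finite-state way of answering
queries, within a bounded number of steps, that never yields
$(\xi,\zeta)=(0,0)$ when both players use it. If it has no solution, and two legal
strategies begin a query in the same step after arbitrary histories, then some
inputs yield $(\xi,\zeta)=(0,0)$.
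\end{lem}

\begin{proof}
Given a solution with $W$ columns, raise $\mathsf{last}$ in step $W$ of the
selection, and recite column $s$ after a selection of length $s$.

For the second claim, suppose that no inputs yield $(0,0)$. Let $W_i$ be the
length of the selection of player $i$ when $\mathsf{stop}$ is never raised, and
let $W=\min(W_1,W_2)$. For $s\leq W$, let $c_i(s)$ be the column recited when
$\mathsf{stop}$ is raised only in step $s$. Outputs do not depend on the current
input, so a second $\mathsf{stop}$ can end the recitation at any tile of
$c_i(s)$. Hence, for $\delta\in\{0,1\}$ and $s+\delta\leq W$, the columns $c_1(s)$
and $c_2(s+\delta)$ are related by $\Hor^\delta$ at every height that both have.
Since $\Hor^\delta$ respects top tiles, they have the same length. Thus
$c_1(s)=c_2(s)$, and consecutive columns are related by $\Hor$. The first column
consists of left tiles. Column $W$ consists of right tiles, since one of the
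players raises $\mathsf{last}$ in step $W$. So we have a solution.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main}~c)]
For each pattern of Lemma~\ref{lem:patterns}, we construct a pair game with two
properties: a solution of the tiling system yields a finite-state $\sigma$ such
that $(\sigma,\sigma)$ wins, and without a solution no pair wins.
Lemma~\ref{lem:embed} then gives the reduction.

For (A) and (D), we use the \emph{standard referee}. On two queries that begin
together, it outputs $c$ before the junction, $u_\xi$ at the junction, $b$ between
junction and finish, and $v_\zeta$ at the finish. Up to stuttering, it thus
produces $u_\xi v_\zeta$.

\smallskip\noindent\textbf{Pattern (A).}
Each player performs one query, beginning in step $0$, and is idle afterwards.
The initial word is $c$. We use the standard referee, which outputs $z$ in every
step after the finish. The outcome is $u_\xi v_\zeta z^\omega$ up to stuttering,
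and Lemma~\ref{lem:query} gives both properties.

\smallskip\noindent\textbf{Pattern (B).}
Each player performs one selection, beginning in step $0$. It then ignores
$\mathsf{stop}$ and recites an infinite concatenation of columns, with the same
rules for left and right tiles. The initial word is $c$. The referee outputs $c$
before the junction and $u_\xi$ at the junction. Afterwards, it outputs $z_1$ if
the first player's tile from $\delta$ steps ago exists and is related by
$\Hor^\delta$ to the second player's current tile. Otherwise it outputs $z_0$. If
$\xi=0$, this compares tiles with the same index in the two recitations.

Given a solution, a player selects as before and repeats the selected column
forever. Then $\xi=1$ or $z_0$ is never output, so the pair wins. Conversely, take
a winning pair, and define $W$ and the now infinite sequences $c_i(s)$ as in
Lemma~\ref{lem:query}. From some common index on, $c_1(s)=c_2(s)$ for $s\leq W$,
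and $c_1(s)$ is related by $\Hor$ to $c_2(s+1)$ for $s<W$. Beyond that index, the
top tiles of all these sequences are aligned. Cutting after two consecutive top
tiles gives a solution.

\smallskip\noindent\textbf{Pattern (C).}
The first query begins in step $0$. After each query, the player pauses for one
step, or for two if $\mathsf{stop}$ holds in the first, and then begins the next
query. The initial word is $u$. The referee outputs $z_1$ when exactly one player
begins a query, at a junction with $\xi=1$, and at a finish with $\zeta=1$. In all
other steps it outputs $z_0$. The values of $\xi$ and $\zeta$ that it computes for
queries that did not begin together play no role.

Given a solution, let both players answer as in Lemma~\ref{lem:query}. Either it
happens infinitely often that exactly one of them begins a query, or almost all
queries begin together and have $(\xi,\zeta)\neq(0,0)$. In both cases $z_1$ is
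output infinitely often. Without a solution, take any legal pair and choose inputs
that yield $(0,0)$. The second query ends $\delta$ steps after the first. Let the
first player pause for $1+\delta$ steps and the second for one step. The next
queries then begin together, and we repeat. The outcome is $uz_0^\omega\notin K$.

\smallskip\noindent\textbf{Pattern (D).}
Each player must perform infinitely many queries, one after the other, and chooses
when to begin them. The initial word is $u$. When exactly one player begins a
query, the referee outputs $u_0v_0$. When both are idle, it outputs $c$. Otherwise
it acts as the standard referee.

Given a solution, let both players answer as in Lemma~\ref{lem:query}, and begin
their queries at the multiples of a number that exceeds the length of every query.
Up to stuttering, every outcome has the form in the first half of (D). Without a
solution, take any legal pair and any two histories of equal length. Extend them
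until some player begins a query. If only one does, the referee outputs $u_0v_0$.
If both do, choose inputs that yield $(0,0)$. Either the referee produces a factor
in $u_0b^*v_0$, or one player begins a new query while the other is still busy,
and the referee outputs $u_0v_0$. Repeating this gives an outcome with infinitely
many disjoint factors in $u_0b^*v_0$, which is not in $K$.
\end{proof}

\section{Hardness for Tame Templates}\label{sec:hard}

Hardness in Theorem~\ref{thm:main}~a) follows from the statement on
$\forall i.\,\psi(i)$ in Lemma~\ref{lem:embed}, since LTL realizability is
2EXPTIME-complete~\cite{PR89,Ros92}. For b), we show that every nontrivial tame
template can make some outputs eventually independent of the inputs. This is
enough to check columns of doubly exponential length.

\begin{lem}\label{lem:gap}
If $\tau$ is tame and not trivial, there is a letter $a$ such that
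$a\top^\omega\in K$ and no word of $K_a$ contains $\bot$ infinitely often.
\end{lem}

\begin{proof}
Choose $a$ with $\emptyset\neq K_a\neq a\Gamma^\omega$. Monotonicity gives
$a\top^\omega\in K$. Suppose that $w'\in K_a$ contains $\bot$ infinitely often.
Double a non-initial occurrence of $\bot$ and raise the first copy to $a$. The
result is in $K_a$, so $\st(a\bot^\omega)\subseteq E_a$. Also
$\st^\infty(a\bot^\omega)\subseteq\st^\infty(w')$. Tameness gives
$a\bot^\omega\in K$, and thus $K_a=a\Gamma^\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main}~b)]
Given a tiling system and $n$, we build a pair game of polynomial size for the
question whether there is a solution with columns of length $2^{2^n}$. The rules
require an $n$-bit output counter $\overline c$ that starts at $0$ and increases
in every step. It divides time into \emph{cells} of $2^n$ steps.

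\smallskip\noindent\textbf{Comparing consecutive cells.}
We use a challenge by the environment, as in the lower bounds
of~\cite{VS85,Ros92}. Add $n$ inputs $\overline q$. Let $\mathsf{end}$ hold in the
last step of each cell, and define
\[
\mathsf E\varphi=\neg\mathsf{end}\until(\mathsf{end}\wedge\varphi),\qquad
\chi_1=\bigwedge_l(c_l\leftrightarrow\mathsf Eq_l),\qquad
\chi_2=\bigwedge_l(c_l\leftrightarrow\mathsf{EXE}q_l).
\]
Let $\theta$ be a propositional formula over outputs $o$ and primed outputs $o'$.
Replace each $o'$ by $\mathsf{EX}(\neg\chi_1\until(\chi_1\wedge o))$, and require
$\always(\chi_2\to\theta)$. This says that $\theta$ relates steps $t$ and $t+2^n$
whenever the counter value at $t$ equals the value of $\overline q$ at the end of
the next cell. The outputs in both steps do not depend on that value of
$\overline q$. So a legal strategy satisfies $\theta$ between steps $t$ and
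$t+2^n$ for all $t$, in all plays.

\smallskip\noindent\textbf{The rules.}
A player outputs a tile and flags $\mathsf{final}$ and $\mathsf{picked}$, all
constant within each cell. In every step it also outputs bits $\mathsf{addr}$,
$\mathsf{ones}$ and $\mathsf{copy}$. There is one more input, $\mathsf{pick}$.
\begin{enumerate}
\item The $\mathsf{addr}$ bits of cell $j$ spell $j\bmod 2^{2^n}$, least
significant bit first. To enforce this, they are $0$ in the first cell,
$\mathsf{ones}$ says that all earlier $\mathsf{addr}$ bits of the current cell are
$1$, and $\mathsf{addr}'\leftrightarrow(\mathsf{addr}\oplus\mathsf{ones})$.
\item The tiles of each group of cells with addresses $0,\dots,2^{2^n}-1$ form a
column. The flag $\mathsf{final}$ is constant on each column and holds infinitely
often. A final column consists of right tiles, and the column after it of left
tiles.
\item A cell is picked if and only if $\mathsf{pick}$ held in the last step of the
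previous cell. In a picked cell, $\mathsf{copy}$ equals $\mathsf{addr}$. Moreover,
$\neg\mathsf{picked}'\to(\mathsf{copy}'\leftrightarrow\mathsf{copy})$.
\item Suppose a cell in a column that is not final is picked, and no later cell is
picked. Then its tile is related by $\Hor$ to the tile of the first later cell in
which $\mathsf{copy}$ and $\mathsf{addr}$ agree throughout.
\end{enumerate}
These rules have polynomial size in LTL. By rules 1 and 3, the later cell in rule
4 is the cell at the same height in the next column. Call the tile and the flag
$\mathsf{final}$ \emph{public}. The initial word is the letter $a$ of
Lemma~\ref{lem:gap}. The referee outputs $\top$ if the public outputs of the two
players agree, and $\bot$ otherwise.

\smallskip\noindent\textbf{Correctness.}
Given a solution, a player repeats it forever, marks its last column as final, and
maintains the other bits as required. This strategy is legal and finite-state. Its
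public outputs do not depend on the inputs, so every outcome is $a\top^\omega$.

Conversely, let $(\sigma_1,\sigma_2)$ win, and fix a play $y$ of $\sigma_2$. By
Lemma~\ref{lem:gap}, the public outputs of every play of $\sigma_1$ agree with
those of $y$ in almost all steps. Hence there is a history of $\sigma_1$ after
which they agree in all steps, whatever the later inputs are. Otherwise we could
extend every history by a new disagreement, and obtain a play with infinitely
many. After this history, pick a single cell in any later column that is not
final. By rule 4, the tile of $y$ in this cell is related by $\Hor$ to the tile of
$y$ at the same height in the next column. So the columns of $y$ that follow a
sufficiently late final column, up to and including the next final one, form a
solution.

The polynomial case of Lemma~\ref{lem:embed} completes the reduction, and with it
the proof of Theorem~\ref{thm:main}.
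\end{proof}

\section{Conclusions and Future Work}

We have classified parameterized synthesis in token rings by the templates that
relate different processes. With arbitrary local requirements, the problem is
decidable exactly for tame templates, regardless of the number of indices, and we
have determined its complexity in every case. For tame specifications,
unrealizability can be detected, and a search for implementations of increasing
size can stop at a computable bound.

The procedure is not practical as it stands. It would be useful to combine bounded
synthesis with a search for small plans, since a fixed plan leaves a synthesis
problem for a single process.

The classification has two limits. First, it concerns negation-free templates. A
formula that uses both $p$ and $\neg p$ is covered by giving them separate
placeholders, and keeping the link between them could yield further decidable
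classes. Second, our decision procedure relies on the common rounds that a ring
provides. We leave open where the boundary lies in other token-passing networks.

\end{document}
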